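\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\prop}{\operatorname{prop}}
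\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\uRoe}{C^*_u(|\Gamma|)}
\newcommand{\Roe}{C^*(|\Gamma|)}

\title[Unitary groups of uniform Roe algebras and Roe algebras]{Homotopy fiber of the map between the unitary groups of the uniform Roe algebra and the Roe algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The unitary group of the uniform Roe algebra of a finitely generated group is contained in that of the Roe algebra. For $\Z$ and $\Z^2$, Kato, Kishimoto and Tsutaya showed that this inclusion has a homotopy section and that the homotopy groups of its homotopy fiber are $\Q$-vector spaces, and they asked whether the same holds for every group. We answer both questions in the negative. Stably, the fiber is rational for all groups which coarsely embed into a Hilbert space, while a section exists for a torsion-free arithmetic lattice exactly when it is cocompact. Our main result is a group for which the even homotopy groups of the fiber are uncountable modulo every prime. We also obtain a group satisfying the coarse Baum--Connes conjecture but not its uniform version.
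\end{abstract}

\maketitle

\section{Introduction}

When one considers finite propagation operators on a discrete metric space, the number of internal degrees of freedom at a point may be kept fixed, or may be allowed to vary without bound. The first choice leads to the uniform Roe algebra and the second to the Roe algebra. Both algebras receive indices of elliptic operators on open manifolds, and both are used to classify topological phases of disordered matter. Their $K$-groups are far from being isomorphic: for the space $\Z$, the group $K_0$ is uncountable for the former and trivial for the latter. So it is a basic problem to understand the nature of the difference.

Kato, Kishimoto and Tsutaya \cite{KKT2} approached this problem through unitary groups. Let $\uRoe\subset\Roe$ be the uniform Roe algebra and the Roe algebra of a finitely generated group $\Gamma$. For $1\le n\le\infty$, let $\F_n(\Gamma)$ be the homotopy fiber of the inclusion
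\[
\iota_n\colon\U_n(\uRoe)\to\U_n(\Roe).
\]
They proved for $\Gamma=\Z,\Z^2$ that $\iota_n$ has a homotopy section and that $\F_n(\Gamma)$ is a product of rational Eilenberg--MacLane spaces, and they posed the following.

\begin{question}[{\cite[Question 7.1]{KKT2}}]
Does $\iota_n$ have a homotopy section for a general group $\Gamma$? Is $\pi_*(\F_n(\Gamma))$ a $\Q$-vector space?
\end{question}

For $n=\infty$, the second part asks whether $\uRoe$ and $\Roe$ always have the same $K$-theory with finite coefficients. The closest further results that we know concern free abelian groups: the inclusion is surjective in $K$-theory by the work of Ewert and Meyer \cite{EM}, and the $K$-groups of the uniform Roe algebra were computed by Fanning and Aktas \cite{FA}.

In this article, we settle both parts of the question. We begin with groups for which the assembly maps behave well. The coarse Baum--Connes conjecture, its uniform version and duality groups are recalled in Section \ref{section rational}.

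\begin{theorem}
\label{main 1}
Let $\Gamma$ be a finitely generated group satisfying the coarse and the uniform coarse Baum--Connes conjectures, for instance one which coarsely embeds into a Hilbert space.
\begin{enumerate}
\item The group $\pi_i(\F_\infty(\Gamma))$ is a $\Q$-vector space for every $i\ge0$.
\item Suppose that $\Gamma$ is a duality group with a finite classifying space and a free abelian dualizing module. Then $\iota_\infty$ has a homotopy section if and only if $\Gamma$ is a Poincar\'e duality group.
\end{enumerate}
\end{theorem}

Thus there is no section for a non-abelian free group. By \cite{BS,GHW}, the theorem also applies to a torsion-free arithmetic lattice in a semisimple Lie group, where a section exists precisely when the lattice is cocompact.

Theorem \ref{main 1} (1) follows from the fact that an integer-valued function can be divided by a given integer with a bounded remainder. Since this has nothing to do with the geometry of $\Gamma$, one may expect the hypothesis to be superfluous. Our main theorem says that it is not.

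\begin{theorem}
\label{main 2}
There is a torsion-free finitely generated group $\Gamma$ such that, for every $1\le n\le\infty$, the map $\iota_n$ has no homotopy section and
\[
\pi_{2i}(\F_n(\Gamma))\otimes\Z/p
\]
is uncountable for all $i\ge1$ and all primes $p$.
\end{theorem}

The proof is a counting argument. We construct a group with finite subsets $X_k$ in which the number of almost disjoint expanders is much larger than $|X_k|$. These expanders are Hecke correspondences between the Ramanujan graphs of \cite{LPS}, placed in the fifth power of one of Osajda's groups \cite{Os}. To each of them we attach an index, and we show that classes in $K_0(\Roe)$ realize arbitrary values of the indices. On the other hand, the indices of a class of the uniform Roe algebra, even with $\Z/p$ coefficients, are determined by a bounded number of bits for each point of $X_k$.

The index compares an operator on an expander with its lift to a tree. This comparison is the idea behind the counterexamples of Higson, Lafforgue and Skandalis \cite{HLS} and of Willett and Yu \cite{WY}, where it is made with traces. We make it with a spectral flow along flat connections, in the spirit of \cite{APS}. This can be localized near one expander in an ambient group, and it admits arbitrary coefficients. The latter feature has another consequence.

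\begin{theorem}
\label{main 3}
There is a torsion-free finitely generated group which satisfies the coarse Baum--Connes conjecture and does not satisfy the uniform coarse Baum--Connes conjecture.
\end{theorem}

Two problems are left open. Our groups are given by infinite presentations, and we do not know whether Theorem \ref{main 2} holds for some finitely presented group. We also do not know whether the uniform coarse Baum--Connes conjecture implies the coarse one.

\section{Rationality of $\F_\infty(\Gamma)$}
\label{section rational}

This section fixes notation and proves Theorem \ref{main 1}.

\subsection{Roe algebras}

Let $\Gamma$ be a finitely generated group with a left invariant word metric $d$. We write $B(X,r)$ for the closed $r$-neighborhood of $X$, and $\beta(r)$ for the cardinality of a ball of radius $r$. For a $C^*$-algebra $C$, let $\R[\Gamma,C]$ be the $*$-algebra of matrices $T=(T_{xx'})_{x,x'\in\Gamma}$ with uniformly bounded entries in $C$ such that
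\[
\prop(T)=\sup\{d(x,x')\mid T_{xx'}\ne0\}<\infty.
\]
Let $\R(\Gamma,C)$ be its norm closure on $\ell^2(\Gamma)\otimes H_C$, where $H_C$ is a faithful representation of $C$. Then
\[
\uRoe=\R(\Gamma,\C)\quad\text{and}\quad\Roe=\R(\Gamma,\K),
\]
where $\K$ is the algebra of compact operators on $\mathcal{H}=\ell^2(\mathbb{N})$. A rank one projection defines the inclusion $\iota\colon\uRoe\to\Roe$. Tensor products of $C^*$-algebras are minimal. We will often use the fact that a matrix with at most $b$ non-zero entries in each row and column, all of norm $\le c$, has norm $\le bc$.

For a $C^*$-algebra $A$, let $\U_n(A)$ be the group of unitaries of the form $1+a$ with $a\in M_n(A)$, and let $\U_\infty(A)$ be the direct limit, so that $\pi_i(\U_\infty(A))=K_{i+1}(A)$. If $\M$ is the mapping cone of $\iota$, then $\F_n(\Gamma)$ is weakly equivalent to $\U_n(\M)$. In particular,
\begin{equation}
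\label{cone}
\pi_i(\F_\infty(\Gamma))\cong K_{i+1}(\M).
\end{equation}

\begin{lemma}
\label{unstable}
The map $\pi_i(\U_n(\Roe))\to K_{i+1}(\Roe)$ is surjective for all $n$ and $i$.
\end{lemma}

\begin{proof}
An isometry of $\mathcal{H}^m$ onto its first summand is a multiplier of $M_m(\Roe)$. Conjugation by it is the identity in $K$-theory, and it sends $\U_m(\Roe)$ into $\U_1(\Roe)$.
\end{proof}

The algebra $\R[\Gamma,C]$ is the algebraic crossed product of $\ell^\infty(\Gamma,C)$ by right translation, and $\R(\Gamma,C)$ is the reduced crossed product. So we have the assembly map
\[
\mu_C\colon K^{\mathrm{top}}_*(\Gamma;\ell^\infty(\Gamma,C))\to K_*(\R(\Gamma,C)),
\]
which factors through the $K$-theory of the maximal crossed product. The \emph{coarse Baum--Connes conjecture} for $\Gamma$ is equivalent to the bijectivity of $\mu_\K$ \cite{Y}, and the \emph{uniform coarse Baum--Connes conjecture} is equivalent to that of $\mu_\C$ \cite[Corollary 10.3]{Sp}, \cite[Theorem 7.9]{En}. Both hold if $\Gamma$ coarsely embeds into a Hilbert space, because then the groupoid $\beta\Gamma\rtimes\Gamma$ satisfies the Baum--Connes conjecture with coefficients \cite{STY,Tu}. If $\Gamma$ is torsion-free, the skeleta of $B\Gamma$ give a spectral sequence
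\begin{equation}
\label{ss}
E^2_{s,t}=H_s(\Gamma;K_t(A))\Longrightarrow K^{\mathrm{top}}_{s+t}(\Gamma;A),
\end{equation}
natural in the $\Gamma$-$C^*$-algebra $A$ \cite{Ka}.

\subsection{Homotopy groups of $\F_\infty(\Gamma)$}

The following argument is an instance of the going-down principle \cite{CEO}.

\begin{proof}[Proof of Theorem \ref{main 1} (1)]
Let $M$ be the mapping cone of $\ell^\infty(\Gamma,\C)\to\ell^\infty(\Gamma,\K)$. Reduced crossed products commute with mapping cones, so $\M=M\rtimes_r\Gamma$. The five lemma gives $K_*(\M)\cong K_*^{\mathrm{top}}(\Gamma;M)$.

For a finite subgroup $F$ and $X=\Gamma/F$, we have $\ell^\infty(\Gamma,C)\rtimes F\cong M_{|F|}(\ell^\infty(X,C))$, naturally in $C$. For $C=\C,\K$, its $K_1$ vanishes and its $K_0$ is $\ell^\infty(X,\Z)$, $\Z^X$, respectively. Hence
\[
K_0(M\rtimes F)=0\quad\text{and}\quad K_1(M\rtimes F)\cong\Z^X/\ell^\infty(X,\Z).
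\]
The last group is torsion-free, and division with remainder shows that it is divisible. So it is a $\Q$-vector space.

The group $K_*^{\mathrm{top}}(\Gamma;M)$ is the direct limit of $KK^\Gamma_*(C_0(Z),M)$ over the Rips complexes $Z$ of $\Gamma$. After subdivision, $Z$ consists of finitely many equivariant cells $\Gamma/F\times\mathbb{R}^j$ with $F$ finite, and such a cell contributes $K_{*-j}(M\rtimes F)$ to the exact sequences of the skeleta. Unique divisibility is preserved by kernels, cokernels, extensions and direct limits. So the assertion follows from \eqref{cone}.
\end{proof}

\subsection{Homotopy sections}

Suppose that $B\Gamma$ is a finite complex. Then $\Gamma$ is a \emph{duality group} of dimension $m$ if $H^*(\Gamma;\Z\Gamma)$ is concentrated in degree $m$ and the \emph{dualizing module} $D=H^m(\Gamma;\Z\Gamma)$ is torsion-free. It is a \emph{Poincar\'e duality group} if $D\cong\Z$. The complex $C^*_c(E\Gamma)$ is equivalent to a finite projective resolution of $D$. Hence $D$ is a finitely generated $\Gamma$-module, and there are natural isomorphisms \cite{BE}
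\begin{equation}
\label{duality}
H_s(\Gamma;W)\cong\Ext^{m-s}_\Gamma(D,W),\qquad H^s(\Gamma;W)\cong H_{m-s}(\Gamma;D\otimes W).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main 1} (2)]
If $\iota_\infty$ has a homotopy section, then $\iota$ is surjective in $K$-theory. Conversely, if $\iota$ is surjective in $K$-theory, then the connecting map of $K$-theory spectra $\mathbf{K}(\Roe)\to\Sigma\mathbf{K}(\M)$ is zero on homotopy groups. Its target is rational by (1), so it is null-homotopic. Then $\mathbf{K}(\iota)$ has a section, and so does $\iota_\infty\simeq\Omega^{\infty+1}\mathbf{K}(\iota)$. Thus we need to decide when $\iota_*$ is surjective.

By \eqref{ss} and \eqref{duality}, there is a natural edge homomorphism
\[
K_m^{\mathrm{top}}(\Gamma;A)\to\Hom_\Gamma(D,K_0(A)).
\]
Since $\Z^\Gamma$ is coinduced and $D$ is free abelian, \eqref{ss} is concentrated in the column $s=m$ for $A=\ell^\infty(\Gamma,\K)$. This gives
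\[
K_m(\Roe)\cong\Hom(D,\Z)\quad\text{and}\quad K_{m+1}(\Roe)=0.
\]
By naturality, a functional in the image of $\iota_*$ comes from $\Hom_\Gamma(D,\ell^\infty(\Gamma,\Z))$, that is, it is bounded on each $\Gamma$-orbit in $D$.

Suppose that $D$ has an infinite basis $b_1,b_2,\ldots$. Choose finitely many orbits whose union is symmetric and generates $D$, and write $b_j$ as a sum of $a_j$ elements of this union. The functional $b_j\mapsto ja_j$ is unbounded on the union, so $\iota_*$ is not surjective.

Suppose that $D$ has finite rank $r$. The kernel of the action on $D/2$ has finite index, so it is a duality group with dualizing module $D$. For this subgroup, \eqref{duality} yields $\Z/2\cong\Hom(D,D/2)$. So $r=1$, and $\Gamma$ is a Poincar\'e duality group. Let $\Gamma'$ be the kernel of the action on $D$. For $A=C(\Gamma/\Gamma')\subset\ell^\infty(\Gamma,\C)$, \eqref{ss} is the Atiyah--Hirzebruch spectral sequence of $B\Gamma'$, which collapses rationally. Hence a non-zero element of $\Hom_\Gamma(D,K_0(A))\cong\Z$ is in the image of the edge homomorphism, and it remains non-zero in $\Hom_\Gamma(D,\Z^\Gamma)\cong\Z$. Therefore the cokernel of $\iota_*$ is finite. It embeds into the $\Q$-vector space $K_*(\M)$, so it vanishes.
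\end{proof}

\section{Index along isolated subgraphs}
\label{section index}

In this section, $\Gamma$ is any finitely generated group and $C$ is any $C^*$-algebra. We define an index on $K_0(\R(\Gamma,C))$ from a family of subgraphs of the Cayley graph. We then show that it is local, and evaluate it on sums of Kazhdan projections.

\subsection{Twisted operators}

We use the same letter for a graph and its vertex set, and write $d_E$ for the path metric of a graph $E$.

\begin{definition}
Let $L\ge100$ be an integer. A finite connected $6$-regular subgraph $E$ of the Cayley graph of $\Gamma$ is \emph{$L$-isolated} if the following hold.
\begin{enumerate}
\item[(I1)] The girth of $E$ exceeds $3L^2$, and $d_E(y,y')=d(y,y')$ for all $y,y'\in E$ with $d(y,y')\le100L$.
\item[(I2)] For $x\in\Gamma$ with $L\le d(x,E)\le3L$, there are probability measures $m_x$ on $E\cap B(x,10L)$ such that $\|m_x-m_{x'}\|_1\le d(x,x')/\sqrt L$.
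\end{enumerate}
In this case we put $\Omega_E=B(E,3L)$.
\end{definition}

We need a path from the trivial representation of a free group to the regular one. Let $s_1,s_2,\ldots$ be the generators of the Cuntz algebra $\OO_\infty$, acting on the full Fock space. The elements $s_j+s_j^*$ are free semicircular with respect to the vacuum state, which is faithful on the $C^*$-algebra they generate \cite[Section 2.6]{VDN}. Let $\Theta$ be the distribution function of the semicircle law, and put
\[
u_j(t)=\exp\bigl(2\pi\sqrt{-1}\,t\,\Theta(s_j+s_j^*)\bigr)\qquad(0\le t\le1).
\]
Then $u_j(0)=1$, and the $u_j(1)$ are free Haar unitaries. So they are the standard generators of a copy of the reduced algebra $C^*_r(F_\infty)$ of the free group in $\OO_\infty$. Recall also that $K_0(C)\to K_0(C\otimes\OO_\infty)$ is an isomorphism, by \cite{Cu} and the K\"unneth theorem.

Let $E$ be $L$-isolated. Orient and number its edges, and assign $u_j(t)$ to the $j$-th edge and $u_j(t)^*$ to its reverse. For $d_E(y,y')\le30L$, let $c_t(y,y')$ be the ordered product of these unitaries along the unique geodesic from $y$ to $y'$. Since the girth is large,
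\begin{equation}
\label{cocycle}
c_t(y,y')^*=c_t(y',y)\quad\text{and}\quad c_t(y,y')c_t(y',y'')=c_t(y,y'')
\end{equation}
whenever all terms are defined. Choose a nearest point map $\rho\colon\Omega_E\to E$, and let
\[
\mathcal{A}_E=C([0,1],M_{\Omega_E}(C\otimes\OO_\infty)).
\]
For $T\in\R[\Gamma,C]$, we define $T^E\in\mathcal{A}_E$ by
\[
T^E(t)_{xx'}=
\begin{cases}
T_{xx'}\otimes c_t(\rho x,\rho x')&d(x,x')\le L\\
0&\text{otherwise.}
\end{cases}
\]
In the first case $d_E(\rho x,\rho x')\le7L$ by (I1), so this makes sense. We have $\|T^E\|\le\beta(\prop(T))\|T\|$, and the next lemma removes the dependence on the propagation in three situations. Its proof is the usual Schur multiplier argument for property A (cf. \cite[Section 5.5]{BO}).

\begin{lemma}
\label{norm}
Let $\prop(T)\le R\le L$, and let $\chi$ be the characteristic function of $\{x\in\Omega_E\mid d(x,E)\ge L\}$. Then
\begin{enumerate}
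\item $\|T^E(0)\|\le\|T\|$;
\item $\|T^E(1)\|\le(1+7\beta(R)/L)\|T\|$;
\item $\|\chi T^E\chi\|\le(1+R\beta(R)/\sqrt L)\|T\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $T^E(0)$ is a compression of $T\otimes1$.

(2) The entries of $T^E(1)$ lie in $C\otimes C_r^*(F_\infty)$, so we may compute its norm on $\ell^2(\Omega_E\times F_\infty)\otimes H_C$. There its $((x,g),(x',g'))$-entry is $T_{xx'}$ if $d(x,x')\le L$ and $g=c_1(\rho x,\rho x')g'$, and is zero otherwise.

Let $\widetilde E$ be the graph on $E\times F_\infty$ in which $(y,g)$ and $(y',g')$ are adjacent if $y,y'$ are adjacent and $g=c_1(y,y')g'$. It covers $E$, and it is a forest because a non-backtracking path in $E$ spells a reduced word. Fix an end of each component. Let $r(x,g)$ be the set of the first $L^2$ vertices of the ray from $(\rho x,g)$ to that end.

Suppose $d(x,x')\le L$, and put $g''=c_1(\rho x,\rho x')g'$. The points $(\rho x,g'')$ and $(\rho x',g')$ are at distance $\le7L$ in $\widetilde E$. If $g=g''$, it follows that $|r(x,g)\cap r(x',g')|\ge L^2-7L$. If $g\ne g''$, the intersection is empty, since otherwise two distinct lifts of $\rho x$ would be at distance $\le2L^2+7L$, contrary to (I1). In particular,
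\[
V\colon\ell^2(\Omega_E\times F_\infty)\to\ell^2(\widetilde E)\otimes\ell^2(\Gamma),\qquad\delta_{(x,g)}\mapsto\frac1L\sum_{w\in r(x,g)}\delta_w\otimes\delta_x
\]
is an isometry. The entries of $V^*(1\otimes T)V$ are $L^{-2}|r(x,g)\cap r(x',g')|\,T_{xx'}$. So $T^E(1)-V^*(1\otimes T)V$ has at most $\beta(R)$ non-zero entries in each row and column, all of norm $\le7\|T\|/L$.

(3) Fix $t$. For a function $\xi$ from the support of $\chi$ to $H_C\otimes H_{\OO_\infty}$, put
\[
(V\xi)(y,x)=m_x(y)^{1/2}c_t(y,\rho x)\xi(x)\qquad(y\in E).
\]
Here $d_E(y,\rho x)\le13L$ if $m_x(y)\neq0$, and $V$ is an isometry. By \eqref{cocycle}, the $(x,x')$-entry of $V^*(1\otimes T\otimes1)V$ is $\kappa(x,x')T^E(t)_{xx'}$, where
\[
\kappa(x,x')=\sum_ym_x(y)^{1/2}m_{x'}(y)^{1/2}.
\]
Since $0\le1-\kappa(x,x')\le\|m_x-m_{x'}\|_1$, the estimate follows from (I2).
\end{proof}

\subsection{Index}

Let $\E$ be a countably infinite set of subgraphs such that each $E\in\E$ is $L_E$-isolated and $L_E\to\infty$. All limits over $\E$ are taken along the complements of finite sets. We fix the above choices for each $E$. Let $\chi_E^r$ be the characteristic function of $\Omega_E\cap B(E,r)$.

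Call a bounded family $(a_E)\in\prod_\E\mathcal{A}_E$ \emph{controlled} if the propagation of $a_E(t)$ is bounded independently of $E$ and $t$. Let $\D$ be the closure of the controlled families in $\prod\mathcal{A}_E/\bigoplus\mathcal{A}_E$. We consider three closed ideals of $\D$:
\begin{itemize}
\item $\J$ is the closure of the controlled families such that, for some constant $s$, each $a_E$ lies in the corner of $\chi_E^{L_E+s}$;
\item $\J'$ is defined in the same way by the corners of $1-\chi_E^{3L_E-s}$;
\item $\mathcal{Z}$ consists of the elements with $\|a_E(0)\|+\|a_E(1)\|\to0$.
\end{itemize}
Put $\I=\J\cap\mathcal{Z}$. Since $L_E\to\infty$, we have $\J\J'=0$, so there is an extension
\begin{equation}
\label{extension}
0\to\I\to\D/\J'\to\D/(\I+\J')\to0.
\end{equation}

\begin{lemma}
\label{hom}
The assignment $T\mapsto(T^E)_E$ defines a $*$-homomorphism
\[
\Psi\colon\R[\Gamma,C]\to\D/\J'.
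\]
Its composite with the quotient map extends to a $*$-homomorphism
\[
\Phi\colon\R(\Gamma,C)\to\D/(\I+\J').
\]
\end{lemma}

\begin{proof}
The assignment is linear and preserves adjoints. Let $\prop(S),\prop(T)\le R\le L_E/2$. By \eqref{cocycle}, the $(x,x')$-entry of $(ST)^E-S^ET^E$ involves only the products $S_{xz}T_{zx'}$ with $z\notin\Omega_E$. So it vanishes unless $x$ and $x'$ are both at distance $>3L_E-R$ from $E$. Hence $\Psi$ is multiplicative.

By Lemma \ref{norm} (1) and (2), the norm of $(T^E)_E$ in $\D/\mathcal{Z}$ is at most $\|T\|$. The family $(T^E-\chi T^E\chi)_E$ belongs to $\J$, so by Lemma \ref{norm} (3) the same bound holds in $\D/\J$. The $*$-homomorphism $\D/\I\to\D/\J\oplus\D/\mathcal{Z}$ is injective, hence isometric. Therefore the bound holds in $\D/\I$, and so in $\D/(\I+\J')$.
\end{proof}

Let $\mathcal{S}_E\subset\mathcal{A}_E$ be the ideal of paths vanishing at $t=0,1$. We identify $K_1(\mathcal{S}_E)$ with $K_0(C\otimes\OO_\infty)=K_0(C)$ in such a way that the loop $\exp(2\pi\sqrt{-1}(1-t)Q)$ corresponds to $[Q]$ for a projection $Q$. We have $\I\subset\prod\mathcal{S}_E/\bigoplus\mathcal{S}_E$. An invertible matrix over the unitization of this quotient is represented by a family which is invertible for all but finitely many $E$. Taking the classes of its members, we get the last map in the following definition.

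\begin{definition}
The \emph{index} along $\E$ is the composite
\[
\ind\colon K_0(\R(\Gamma,C))\xrightarrow{\Phi_*}K_0(\D/(\I+\J'))\to K_1(\I)\to\prod_{\E}K_0(C)\Big/\bigoplus_{\E}K_0(C),
\]
where the second map is the exponential map of \eqref{extension}.
\end{definition}

We next derive a local formula for the index. Fix a continuous function $\theta\colon\mathbb{R}\to[0,1]$ which is $0$ on $(-\infty,5]$ and $1$ on $[11/2,\infty)$. A self-adjoint element $a$ is called \emph{gapped} if its spectrum misses $(5,11/2)$. In this case $\theta(a)$ is a projection. For a self-adjoint $a\in\R[\Gamma,C]$, put
\[
w_E=\chi_E^{2L_E}\bigl(\exp(2\pi\sqrt{-1}\,\theta(a^E))-1\bigr)\chi_E^{2L_E},\qquad v_E(t)=w_E(t)-(1-t)w_E(0)-tw_E(1).
\]
Then $v_E\in\mathcal{S}_E$. Let $\tau_E(a)\in K_0(C)$ be the class of $1+v_E$ if it is invertible, and let $\tau_E(a)=0$ otherwise.

\begin{proposition}
\label{local}
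The element $\tau_E(a)$ depends only on $E$ and the entries $a_{xx'}$ with $x,x'\in\Omega_E$. If $a$ is gapped, then $\ind[\theta(a)]$ is represented by $(\tau_E(a))_E$.
\end{proposition}

\begin{proof}
The first assertion holds by construction. If $a$ is gapped, then $(\theta(a^E))_E\in\D$ is a self-adjoint lift of the projection $\Phi(\theta(a))$. Hence the family $\exp(2\pi\sqrt{-1}\,\theta(a^E))-1$ lies in $\I+\J'$. Compression by $(\chi_E^{2L_E})_E$ is the identity on $\I$ and zero on $\J'$, so the component of this family in $\I$ is $(w_E)_E$. Thus the exponential map sends $[\Phi(\theta(a))]$ to $[1+(w_E)_E]$. Finally, $\|v_E-w_E\|\to0$ because $\I\subset\mathcal{Z}$.
\end{proof}

\subsection{Kazhdan projections}

Let $A_E\in\R[\Gamma,\C]$ be the adjacency matrix of $E$, and let $P_E$ be the rank one projection onto the constant functions on $E$. We say that $E$ is \emph{Ramanujan} if all eigenvalues of $A_E$ other than $6$ are at most $2\sqrt5$. Only this one-sided bound is needed.

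\begin{proposition}
\label{Kazhdan}
Suppose that every $E\in\E$ is Ramanujan, that each point of $\Gamma$ lies in finitely many members of $\E$, and that
\begin{equation}
\label{overlap}
|E'\cap\Omega_E|\le|E'|/12\qquad(E\ne E').
\end{equation}
Let $e_E\in C$ be projections such that $e_Ee_{E'}=0$ whenever $E\ne E'$ and $E\cap E'\ne\emptyset$. Then $a=\sum_EA_E\otimes e_E$ is a gapped element of $\R[\Gamma,C]$, and $\tau_E(a)=[e_E]$ for all $E$.
\end{proposition}

\begin{proof}
The summands of $a$ are mutually orthogonal. So $a$ is bounded, has propagation $\le1$, and has spectrum in $[-6,2\sqrt5]\cup\{6\}$. For the same reason, $\theta(a^E)$ is the finite sum of the elements $\theta((A_{E'})^E)\otimes e_{E'}$.

Let $E'\ne E$. For a unit vector $\xi\in\ell^2(\Omega_E)\otimes H_{\OO_\infty}$, let $\zeta(x)=\|\xi(x)\|$ on $E'\cap\Omega_E$ and $\zeta=0$ elsewhere. By \eqref{overlap} and the Cauchy--Schwarz inequality, $\|P_{E'}\zeta\|^2\le1/12$. Hence
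\[
\langle(A_{E'})^E(t)\xi,\xi\rangle\le\langle A_{E'}\zeta,\zeta\rangle\le2\sqrt5+6\|P_{E'}\zeta\|^2\le2\sqrt5+\frac12<5,
\]
and so $\theta((A_{E'})^E)=0$.

It remains to consider $E'=E$. We have $(A_E)^E(0)=A_E\otimes1$. In the regular representation, $(A_E)^E(1)$ is the adjacency operator of the $6$-regular forest $\widetilde E$, whose norm is $2\sqrt5$. Therefore $\theta(a^E)$ is a path of self-adjoint elements supported on $E$, going from $Q=P_E\otimes e_E\otimes1$ to $0$. It is linearly homotopic to $(1-t)Q$ relative to the endpoints, which gives $\tau_E(a)=[Q]=[e_E]$.
\end{proof}

\section{A group with many isolated subgraphs}
\label{section group}

The aim of this section is the following theorem. We first find the subgraphs in a power of a finite graph, and then put that graph into a group.

\begin{theorem}
\label{group}
There are a torsion-free finitely generated group $\Gamma$, integers $L_k\to\infty$, and non-empty finite sets $\E_k$ of $L_k$-isolated Ramanujan subgraphs of a Cayley graph of $\Gamma$ such that
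\begin{enumerate}
\item the sets $X_k=\bigcup_{E\in\E_k}\Omega_E$ are pairwise disjoint;
\item $|E'\cap\Omega_E|\le|E'|/12$ for distinct $E,E'\in\E_k$;
\item $|\E_k|\ge k|X_k|$.
\end{enumerate}
\end{theorem}

\subsection{Hecke correspondences}

Let $\HH$ denote the Hamilton quaternions, and let $P=\HH(\Q)^\times/\Q^\times$. For $g\in P$, let $\nu(g)$ be the norm $a_0^2+\cdots+a_3^2$ of a primitive representative
\[
\alpha=a_0+a_1\mathbf{i}+a_2\mathbf{j}+a_3\mathbf{k}\in\HH(\Z),
\]
and let $\nu'(g)$ be the part of $\nu(g)$ prime to $5$. Then $\nu'(g^{-1})=\nu'(g)$, and $\nu'(gh)$ divides $\nu'(g)\nu'(h)$. For $M$ prime to $10$, put
\[
\Lambda(M)=\{g\in P\mid\nu'(g)=1\text{ and }2M\text{ divides }a_1,a_2,a_3\},\qquad\Lambda=\Lambda(1).
\]
Each $\Lambda(M)$ is a normal subgroup of finite index in $\Lambda$, and $\nu'$ is invariant under multiplication by $\Lambda$ on both sides. An isomorphism $\HH(\Z_5)\cong M_2(\Z_5)$ lets $P$ act on the $6$-regular Bruhat--Tits tree $\T$ of $\mathrm{PGL}_2(\Q_5)$. For the standard vertex $o$, the distance $d(o,go)$ is the exponent of $5$ in $\nu(g)$. We use the following results of Lubotzky, Phillips and Sarnak; see \cite{LPS} and, for arbitrary level, \cite[Chapter 7]{Lu}.
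\begin{enumerate}
\item[(Q1)] The group $\Lambda$ is free and acts simply transitively on the vertices of $\T$.
\item[(Q2)] The graph $\Lambda(M)\backslash\T$ is Ramanujan for every $M$ prime to $10$.
\item[(Q3)] For a large prime $N\equiv1\bmod4$, reduction modulo $N$ identifies $\Lambda/\Lambda(N)$ with $\mathrm{PSL}_2(\Z/N)$ or $\mathrm{PGL}_2(\Z/N)$.
\end{enumerate}

Let $N$ be such a prime. Reduction is a homomorphism $g\mapsto\bar g$ from the subgroup $\{g\in P\mid N\nmid\nu(g)\}$ to $\HH(\Z/N)^\times/(\Z/N)^\times\cong\mathrm{PGL}_2(\Z/N)$. For a vertex $x=\lambda o$ with $\lambda\in\Lambda$, we have
\begin{equation}
\label{height}
\nu(\lambda^{-1}g\lambda)=5^{d(x,gx)}\nu'(g).
\end{equation}
If $g\ne1$ and $\bar g=1$, then $a_1,a_2,a_3$ are divisible by $N$ and not all zero, so $\nu(g)\ge N^2$. Together with \eqref{height}, this shows for every vertex $x$ that
\begin{equation}
\label{rigid}
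\bar g=1\quad\text{and}\quad5^{d(x,gx)}\nu'(g)<N^2\quad\Longrightarrow\quad g=1.
\end{equation}
Put $Y_N=\Lambda(N)\backslash\T$. Its girth is at least $2\log_5N$ by \eqref{rigid}. We have $N^3/3\le|Y_N|\le N^3$ by (Q3), and the diameter of $Y_N$ is $O(\log N)$ by (Q2).

For each prime $q$ with $5<q\le N^{4/5}$, choose $\omega_q\in P$ with $\nu(\omega_q)=q$, using the four-square theorem. Let $S_N$ be the set of products $\lambda\omega_q$, where $\lambda$ runs over a set of coset representatives of $\Lambda/\Lambda(N)$. An element $g\in S_N$ is determined by the pair $(\nu'(g),\bar g)$. Chebyshev's estimate gives $|S_N|\ge cN^{19/5}/\log N$ for a constant $c>0$. Since $4\cdot19/5>15$, we get
\begin{equation}
\label{many}
|S_N|^4/|Y_N|^5\to\infty\qquad(N\to\infty).
\end{equation}
For $\mathbf{g}=(g_1,\ldots,g_5)\in\{1\}\times S_N^4$, we define
\[
H_{\mathbf{g}}=\bigcap_{i=1}^5g_i^{-1}\Lambda(N)g_i,\qquad E_{\mathbf{g}}=H_{\mathbf{g}}\backslash\T,
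\]
and
\[
\phi_{\mathbf{g}}\colon\T\to Y_N^5,\qquad x\mapsto(\Lambda(N)g_ix)_i.
\]
This map factors through $E_{\mathbf{g}}$, and each coordinate $\pr_i\colon E_{\mathbf{g}}\to Y_N$ is a covering of graphs. We give $Y_N^5$ the maximum metric $d$.

\begin{proposition}
\label{Hecke}
Given $L$, the following hold for all sufficiently large $N$ and all $\mathbf{g}\ne\mathbf{g}'$.
\begin{enumerate}
\item The graph $E_{\mathbf{g}}$ is finite and Ramanujan.
\item The map $E_{\mathbf{g}}\to Y_N^5$ is injective, and $d_{E_{\mathbf{g}}}=d$ on pairs with $d\le100L$.
\item $|E_{\mathbf{g}'}\cap B(E_{\mathbf{g}},3L)|\le|E_{\mathbf{g}'}|/12$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\omega\in\HH(\Z)$ have norm $q$, and let $\omega^*$ be its conjugate. Then
\[
\omega\alpha\omega^{-1}=a_0+q^{-1}\omega(\alpha-a_0)\omega^*,
\]
where the second term is a pure quaternion. It follows that $\omega_q\Lambda(Nq)\omega_q^{-1}\subset\Lambda(N)$. As $\Lambda(N)$ is normal in $\Lambda$, we get $\Lambda(M)\subset H_{\mathbf{g}}$ for $M=N\nu'(g_2)\cdots\nu'(g_5)$. So $E_{\mathbf{g}}$ is covered by $\Lambda(M)\backslash\T$, and (Q2) applies.

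(2) Clearly $d\le d_{E_{\mathbf{g}}}$. Let $r=d(\phi_{\mathbf{g}}(x),\phi_{\mathbf{g}}(x'))\le100L$. For each $i$, there is $h_i\in g_i^{-1}\Lambda(N)g_i$ with $d(x',h_ix)\le r$. The element $h=h_1^{-1}h_i$ satisfies
\[
\bar h=1,\qquad\nu'(h)\le N^{8/5},\qquad d(x,hx)\le200L.
\]
If $N^{2/5}>5^{200L}$, then $h=1$ by \eqref{rigid}. Thus $h_1\in H_{\mathbf{g}}$, and the images of $x,x'$ in $E_{\mathbf{g}}$ are at distance $\le r$. The case $r=0$ gives injectivity.

(3) Choose $i$ such that $g=g_i$ and $g'=g'_i$ differ, and put $q=\nu'(g)$, $q'=\nu'(g')$ and $u=(\bar g')^{-1}\bar g$. Suppose that $x=\lambda o$ satisfies $d(\phi_{\mathbf{g}'}(x),\phi_{\mathbf{g}}(x_0))\le3L$ for some $x_0$. Then there are $\gamma_1,\gamma_2\in\Lambda(N)$ with
\[
d(x,\gamma_1x_0)\le3L\quad\text{and}\quad d(g'x,\gamma_2gx_0)\le3L.
\]
For $h=(g')^{-1}\gamma_2g\gamma_1^{-1}$, we have $d(x,hx)\le6L$, $\nu'(h)\mid qq'$ and $\bar h=u$. If $u=1$, then $h=1$ by \eqref{rigid}. This implies $q=q'$ and $\bar g=\bar g'$, contrary to $g\ne g'$. So $u\ne1$.

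By \eqref{height}, $\bar\lambda^{-1}u\bar\lambda$ is the reduction of an integral quaternion whose norm divides $5^{6L}qq'$. By Jacobi's formula, the number of integral quaternions of norm $l$ is at most eight times the sum of the divisors of $l$. So there are at most $c_LN^{8/5}$ possibilities for $\bar\lambda^{-1}u\bar\lambda$, where $c_L$ depends only on $L$. The centralizer of a non-trivial element of $\mathrm{PGL}_2(\Z/N)$ has order at most $2(N+1)$. Hence there are at most $2c_LN^{8/5}(N+1)$ possibilities for $\bar\lambda$, that is, for the first coordinate of $\phi_{\mathbf{g}'}(x)$. This number is at most $|Y_N|/12$ for large $N$. All fibers of $\pr_1\colon E_{\mathbf{g}'}\to Y_N$ have the same cardinality, so the assertion follows.
\end{proof}

\subsection{The group $\Gamma$}

Osajda \cite[Theorem 1]{Os} proved the following. Consider a sequence of finite connected graphs of bounded degree, with girth tending to infinity and diameter bounded by a constant times the girth. Then a subsequence has a reduced labelling by a finite set $S$ such that the label of a non-backtracking path in a member $Y$ of length $\ge\operatorname{girth}(Y)/24$ appears on no other such path in the subsequence. We apply this to the graphs $Y_N$, and from now on $N$ belongs to the resulting subsequence.

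For a set $\mathcal{Y}$ of these graphs, let $G(\mathcal{Y})$ be the group generated by $S$ whose relators are the labels of the cycles in members of $\mathcal{Y}$. We use the following facts from Gromov's graphical small cancellation theory; see \cite[Theorem 1]{Ol}, and \cite{Gr,GS} for components of different girths.
\begin{enumerate}
\item[(S1)] The group $G(\mathcal{Y})$ is torsion-free, and it is hyperbolic if $\mathcal{Y}$ is finite.
\item[(S2)] Every $Y\in\mathcal{Y}$ embeds isometrically into the Cayley graph of $G(\mathcal{Y})$.
\item[(S3)] If a non-empty cyclically reduced word is trivial in $G(\mathcal{Y})$, then a cyclic permutation of it contains more than half of the label of an immersed cycle in some $Y\in\mathcal{Y}$.
\end{enumerate}

We choose primes $N_1<N_2<\cdots$ inductively. Suppose that $N_1,\ldots,N_{k-1}$ are given, and put $G_{k-1}=G(\{Y_{N_1},\ldots,Y_{N_{k-1}}\})$. By (S1), there is an integer $\delta_k\ge k$ such that any four points of $G_{k-1}$ satisfy
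\begin{equation}
\label{four}
d(a,b)+d(c,e)\le\max\{d(a,c)+d(b,e),\ d(a,e)+d(b,c)\}+\delta_k.
\end{equation}
Put $L_k=7^{18\delta_k}$. Using \eqref{many}, take $N_k$ so large that Proposition \ref{Hecke} holds for $L=L_k$ and
\begin{equation}
\label{choice}
2\log_5N_k>3L_k^2,\qquad|S_{N_k}|^4\ge k\,(2|S|+1)^{15L_k}|Y_{N_k}|^5.
\end{equation}
Sparse choices of relators of this kind were also used to study assembly maps by Finn-Sell \cite{F}.

We define
\[
G=G(\{Y_{N_k}\mid k\ge1\})\quad\text{and}\quad\Gamma=G^5.
\]
We generate $\Gamma$ by $(S\cup S^{-1}\cup\{1\})^5$, so that its word metric is the maximum metric. By (S2), we regard $Y_{N_k}$ as a subgraph of the Cayley graph of $G$. Since $G$ is infinite, we can translate these subgraphs so that the sets $B(Y_{N_k},3L_k)$ are pairwise disjoint. Then $Y_{N_k}^5\subset\Gamma$ isometrically, and
\[
\E_k=\{E_{\mathbf{g}}\mid\mathbf{g}\in\{1\}\times S_{N_k}^4\}
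\]
is a set of subgraphs of the Cayley graph of $\Gamma$. They satisfy (I1) for $L=L_k$, by Proposition \ref{Hecke} (2) and because they cover $Y_{N_k}$.

\subsection{The measures $m_x$}

We verify (I2). Fix $k$, and write $Y,L,\delta$ for $Y_{N_k},L_k,\delta_k$. A point of $\Gamma$ can be far from $E\in\E_k$ for two reasons. One of its coordinates may be far from $Y$, or the nearest points of its coordinates may fail to lie near a common vertex of $E$. We treat the first case by hyperbolicity. For the second we use measures on geodesics, as in the proof that free groups are bi-exact (cf. \cite[Chapter 15]{BO}).

For $x\in G$, let $h(x)=d(x,Y)$, and choose a nearest point $\sigma(x)\in Y$.

\begin{lemma}
\label{contraction}
If $h(x)\le3L$ and $d(x,x')\le3L$, then
\[
d(\sigma(x),\sigma(x'))\le7\delta+\max\{0,\ d(x,x')-h(x)\}.
\]
\end{lemma}

\begin{proof}
The graphs $Y_{N_j}$ with $j\ge k$ have girth $>80L$. So by (S3) and induction on the length, a word of length $\le40L$ which is trivial in $G$ is trivial in $G_{k-1}$. Hence $B(x,10L)$ is isometric to a ball of $G_{k-1}$, and \eqref{four} holds in it. All points below lie in this ball.

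Put $y=\sigma(x)$, $y'=\sigma(x')$ and $l=d(y,y')$. We may assume $l>7\delta$. Let $z$ be the vertex at distance $\delta+1$ from $y$ on a geodesic of $Y$ from $y$ to $y'$. By \eqref{four},
\[
h(x)+l\le d(x,z)+d(y,y')\le\max\{h(x)+l-\delta-1,\ d(x,y')+\delta+1\}+\delta.
\]
The first alternative is impossible, so $d(x,y')\ge h(x)+l-3\delta$. Likewise $d(x',y)\ge h(x')+l-3\delta$. Using \eqref{four} again, we get
\[
h(x)+h(x')+2l-6\delta\le\max\{h(x)+h(x'),\ d(x,x')+l\}+\delta.
\]
Since $l>7\delta$, the second alternative holds, and $l\le7\delta+d(x,x')-h(x)$.
\end{proof}

For $x\in B(Y,3L)$, define a function on $Y$ by
\[
f_x(y)=\max\{0,\ h(x)-d(x,\sigma^{-1}(y))\}.
\]
Then $f_x(\sigma(x))=h(x)$ and $|f_x(y)-f_{x'}(y)|\le2d(x,x')$. By Lemma \ref{contraction}, $f_x$ is supported in the ball of radius $7\delta$ about $\sigma(x)$ in $Y$, which has at most $7^{7\delta}$ vertices. Thus for $x,x'\in B(Y,3L)$ with $d(x,x')\le L$, we have
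\begin{equation}
\label{Lipschitz}
\|f_x-f_{x'}\|_1\le4\cdot7^{7\delta}d(x,x')\quad\text{and}\quad d(\sigma(x),\sigma(x'))\le8\delta\,d(x,x').
\end{equation}

\begin{lemma}
\label{isolated}
Every $E\in\E_k$ satisfies {\rm(I2)}.
\end{lemma}

\begin{proof}
Let $x=(x_1,\ldots,x_5)$ satisfy $L\le d(x,E)\le3L$, and put $U_x=E\cap B(x,20L)$. By (I1), two points of $U_x$ are joined by a geodesic of $E$ of length $\le40L$. Its image under $\pr_i$ is a non-backtracking path shorter than half the girth of $Y$, hence a geodesic. So each $\pr_i$ is isometric on $U_x$.

Choose $z\in E$ with $d(x,z)\le3L$. Then $h(x_i)\le3L$ and $d(\sigma(x_i),\pr_i(z))\le6L$. By lifting paths, $\sigma(x_i)$ has a $\pr_i$-preimage $z_i(x)$ within $6L$ of $z$, and every point of the support of $f_{x_i}$ has a preimage within $7L$ of $z$. These are the unique preimages in $U_x$. Let $f_{x,i}$ be the function on $E$ which equals $f_{x_i}\circ\pr_i$ on $U_x$ and vanishes elsewhere. We put
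\[
\xi_x=\sum_{i=1}^5f_{x,i}+\sum_{i=2}^5\mathbf{1}_{[z_1(x),z_i(x)]}\quad\text{and}\quad m_x=\frac{\xi_x}{\|\xi_x\|_1},
\]
where $[\cdot,\cdot]$ denotes the vertex set of the geodesic in $E$. The ball of radius $7L$ about $z$ in $E$ is a convex subtree, so $\xi_x$ is supported in $B(x,10L)$. Moreover,
\[
L\le d(x,z_1(x))\le\max_i\bigl(h(x_i)+d_E(z_i(x),z_1(x))\bigr)\le\|\xi_x\|_1.
\]

Let $x'$ be another such point. If $d(x,x')>L$, the inequality in (I2) is trivial, so assume $d(x,x')\le L$. The supports of $\xi_x$ and $\xi_{x'}$ lie in $U_x\cap U_{x'}$, on which every $\pr_i$ is isometric. Hence \eqref{Lipschitz} gives
\[
\|f_{x,i}-f_{x',i}\|_1\le4\cdot7^{7\delta}d(x,x'),\qquad d_E(z_i(x),z_i(x'))\le8\delta\,d(x,x').
\]
All the geodesics involved lie in the ball of radius $14L$ about $z$ in $E$, which is a tree. In a tree, moving an endpoint of a geodesic by one step changes its vertex set by one vertex. Therefore
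\[
\|m_x-m_{x'}\|_1\le\frac{2\|\xi_x-\xi_{x'}\|_1}{\|\xi_x\|_1}\le\frac{2(20\cdot7^{7\delta}+64\delta)}{L}\,d(x,x')\le\frac{7^{9\delta}}{L}\,d(x,x').
\]
Since $7^{9\delta}=\sqrt L$, this is (I2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
The group $\Gamma$ is torsion-free by (S1). The members of $\E_k$ are $L_k$-isolated and Ramanujan by Proposition \ref{Hecke} and Lemma \ref{isolated}. We have $X_k\subset B(Y_{N_k},3L_k)^5$, which gives (1) and
\[
|X_k|\le(2|S|+1)^{15L_k}|Y_{N_k}|^5.
\]
Proposition \ref{Hecke} (3) gives (2), and it also shows that the graphs $E_{\mathbf{g}}$ are pairwise distinct. So $|\E_k|=|S_{N_k}|^4$, and (3) follows from \eqref{choice}.
\end{proof}

\section{Proofs of Theorems \ref{main 2} and \ref{main 3}}

Let $\Gamma$, $\E_k$ and $X_k$ be as in Theorem \ref{group}. We use the index along $\E=\bigcup_k\E_k$, a family which satisfies the hypotheses of Proposition \ref{Kazhdan}. The two theorems come from two choices of the coefficient algebra $C$.

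\subsection{Indices of bounded rank classes}

Fix a prime $p$, and let $\OO$ be the Cuntz algebra $\OO_{p+1}$. The group $K_0(\OO)\cong\Z/p$ is generated by the class of the unit \cite{Cu}. Take $C=\K\otimes\OO$, and put
\[
V=\prod_{\E}\Z/p\quad\text{and}\quad V_0=\bigoplus_{\E}\Z/p.
\]
Since $\Roe\otimes\OO\subset\R(\Gamma,C)$, the index gives a homomorphism
\[
\ind\colon K_0(\Roe\otimes\OO)\to V/V_0.
\]

\begin{lemma}
\label{onto}
The composite $K_0(\Roe)\to K_0(\Roe\otimes\OO)\to V/V_0$ is surjective.
\end{lemma}

\begin{proof}
Choose mutually orthogonal projections $e_E\in\K$ of any prescribed finite ranks, and put $a=\sum_EA_E\otimes e_E\in\R[\Gamma,\K]$. By Propositions \ref{local} and \ref{Kazhdan}, the index of $\theta(a)\otimes1$ is the family of these ranks modulo $p$.
\end{proof}

Let $W/V_0$ be the image of $K_0(\uRoe\otimes\OO)$ under the index, where $V_0\subset W\subset V$. To bound $W$, we use compactness to pass to operators with finitely many distinct entries, as is done for block diagonal unitaries in \cite[Lemma 3.1]{KKT1}.

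\begin{proposition}
\label{small}
The group $V/W$ is uncountable.
\end{proposition}

\begin{proof}
The algebra $C$ is separable. Choose finite $*$-closed subsets $0\in\Sigma_1\subset\Sigma_2\subset\cdots$ of $C$ whose union is dense in $C$ and contains a dense set of self-adjoint elements. We say that a gapped element of $\R[\Gamma,C]$ has \emph{type $j$} if its propagation is at most $j$ and its entries lie in $\Sigma_j$.

Let $Q$ be a projection in $\uRoe\otimes M_m(\OO)$. We regard it as an element of $\R(\Gamma,C)$ through $M_m(\C)\subset\K$; this represents the image of $[Q]$ under $\iota\otimes1$. There is a self-adjoint element $b$ in the algebraic tensor product of $\R[\Gamma,\C]$ and $M_m(\OO)$ with $\|b-6Q\|<1/4$. The entries of $b$ form a bounded subset of a finite dimensional subspace of $C$, so they form a totally bounded set. Thus, for large $j$, we can round them into $\Sigma_j$ with arbitrarily small uniform error, keeping self-adjointness and the zero entries. This gives a self-adjoint element $a$ with $\|a-6Q\|<1/2$. Every point on the segment from $a$ to $6Q$ is gapped. Hence $a$ has type $j$ for some $j$, and $[\theta(a)]=[Q]$.

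By Proposition \ref{local}, each element of $W$ therefore agrees, outside a finite subset of $\E$, with a family $(\tau_E(a)-\tau_E(a'))_E$, where $a,a'$ have type $j$ for some $j$. The restriction of this family to $\E_k$ depends only on the entries of $a$ and $a'$ indexed by $X_k\times X_k$. So there are at most $|\Sigma_j|^{2\beta(j)|X_k|}$ such restrictions. Let $W_{j,k}$ be the set of elements of $V$ whose restriction to $\E_k$ is one of them. Its Haar measure in the compact group $V$ is at most
\[
|\Sigma_j|^{2\beta(j)|X_k|}\,p^{-|\E_k|}\le\bigl(|\Sigma_j|^{2\beta(j)}p^{-k}\bigr)^{|X_k|},
\]
which tends to zero as $k\to\infty$. Thus
\[
W\subset\bigcup_{j}\bigcup_{l}\bigcap_{k\ge l}W_{j,k}
\]
is contained in a null set, and countably many cosets of $W$ cannot cover $V$.
\end{proof}

\subsection{Proof of Theorem \ref{main 2}}

\begin{proof}[Proof of Theorem \ref{main 2}]
The mapping cone sequences of $\iota$ and $\iota\otimes1$ form a commutative diagram with exact rows
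\[
\xymatrix{
K_0(\uRoe)\ar[r]\ar[d]&K_0(\Roe)\ar[r]^-{\partial}\ar[d]&K_1(\M)\ar[d]\\
K_0(\uRoe\otimes\OO)\ar[r]&K_0(\Roe\otimes\OO)\ar[r]&K_1(\M\otimes\OO).
}
\]
The vertical maps are the products with $[1]\in K_0(\OO)$, so they annihilate multiples of $p$. Hence, if $\partial x\in pK_1(\M)$, then the image of $x$ in the second row comes from $K_0(\uRoe\otimes\OO)$, and its index lies in $W/V_0$. By Lemma \ref{onto}, the image of
\[
K_0(\Roe)\xrightarrow{\partial}K_1(\M)\to K_1(\M)\otimes\Z/p
\]
therefore maps onto $V/W$. By Proposition \ref{small}, this image is uncountable.

By \eqref{cone} and the naturality of the homotopy exact sequence, there is a commutative diagram
\[
\xymatrix{
\pi_{2i+1}(\U_n(\Roe))\ar[r]\ar[d]&\pi_{2i}(\F_n(\Gamma))\ar[d]\\
K_0(\Roe)\ar[r]^-{\partial}&K_1(\M),
}
\]
whose left map is surjective by Lemma \ref{unstable}. So $\pi_{2i}(\F_n(\Gamma))\otimes\Z/p$ has uncountable image in $K_1(\M)\otimes\Z/p$. Moreover, the top map is non-zero. Thus $\iota_n$ is not surjective in $\pi_{2i+1}$, and it has no homotopy section.
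\end{proof}

\subsection{Proof of Theorem \ref{main 3}}

Let $\Delta$ be the wreath product $\Z\wr\Z$, and put $\Pi=\Gamma\times\Delta$. This group is torsion-free and finitely generated.

\begin{lemma}
\label{swindle}
For $\Pi$, both the source and the target of $\mu_\K$ vanish.
\end{lemma}

\begin{proof}
Let $A=\ell^\infty(\Pi,\K)$. For a subgroup $\Pi'$, let $h_*(\Pi')$ denote either $K_*(A\rtimes_r\Pi')$ or $H_*(\Pi';K_0(A))$. By \eqref{ss} and $K_1(A)=0$, it suffices to show $h_*(\Pi)=0$ in both cases. We have $\Pi=\Pi_\infty\rtimes\Z$, where $\Pi_\infty$ is an increasing union of subgroups $\Pi_m\cong\Gamma\times\Z^m$. By continuity and the Pimsner--Voiculescu or Wang sequence, we only need to show that $h_*(\Pi_m)\to h_*(\Pi_{m+1})$ is zero.

This is an Eilenberg swindle. Write $\Pi_{m+1}=\Pi_m\times\langle z\rangle$, and choose $\eta\colon\Pi\to\Z$ with $\eta(xgz^j)=\eta(x)+j$ for $g\in\Pi_m$. As a $\Pi_m$-algebra, $A=A_+\oplus A_-$, where $A_+$ and $A_-$ consist of the functions supported on $\{\eta\ge0\}$ and $\{\eta<0\}$. Using $\mathcal{H}\cong\bigoplus_{j\ge0}\mathcal{H}$, define
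\[
\psi\colon A_+\to A,\qquad(\psi f)(x)=\bigoplus_{j\ge0}f(xz^{-j}).
\]
The sum is finite at each point, and $\psi$ is a $\Pi_m$-equivariant $*$-homomorphism. Up to a constant unitary, $\psi$ is the direct sum of the inclusion $A_+\to A$ and $z^{-1}\psi$. So the inclusion induces $(1-z_*^{-1})\psi_*$, whose image vanishes in $h_*(\Pi_{m+1})$. The summand $A_-$ is treated in the same way, with $z^{-1}$ in place of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 3}]
By Lemma \ref{swindle}, $\Pi$ satisfies the coarse Baum--Connes conjecture. We show that $\mu_\C$ is not surjective for $\Pi$. Take $C=C^*_u(|\Delta|)$. Then $\R[\Pi,\C]\subset\R[\Gamma,C]$ and $C^*_u(|\Pi|)\subset\R(\Gamma,C)$, so the index is defined on $K_0(C_u^*(|\Pi|))$.

The restriction of the map $\Psi$ of Lemma \ref{hom} to the algebraic crossed product $\R[\Pi,\C]$ extends to $\ell^\infty(\Pi,\C)\rtimes_{\max}\Pi$. Thus, on the maximal crossed product, $\Phi$ lifts to the middle term of \eqref{extension}. By exactness, the index vanishes on the classes coming from the maximal crossed product, and hence on the image of $\mu_\C$.

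Now pick one graph $E_k$ from each $\E_k$. These are pairwise disjoint, so Proposition \ref{Kazhdan} applies with $e_{E_k}=1$ and $e_E=0$ for the other graphs. The resulting element $a=\sum_kA_{E_k}\otimes1$ belongs to $\R[\Pi,\C]$, and $\tau_{E_k}(a)=[1]\in K_0(C)$ for all $k$. Since $\Delta$ is amenable, an invariant mean applied to the diagonal entries is a tracial state on $C$, so $[1]\ne0$. By Proposition \ref{local}, $\ind[\theta(a)]\ne0$. Therefore $[\theta(a)]\in K_0(C^*_u(|\Pi|))$ is not in the image of $\mu_\C$.
\end{proof}

\end{document}
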